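\documentclass[aps,pre,onecolumn,notitlepage,eqsecnum,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Quantum mechanical response to a strongly driven anharmonic bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the response of a quantum system to an anharmonic, interacting bath that is driven with arbitrary strength. Driving a harmonic bath is known to be equivalent to applying a retarded force to the system. We consider instead a lattice of $N$ finite-level constituents with short-range interactions and exponentially decaying initial correlations. We prove that it acts as an oscillator bath whose force and correlation function both depend nonlinearly on the drive. For a bounded system coordinate and couplings of order $N^{-1/2}$, the trace-norm error is of order $N^{-1/2}$, which is optimal. The bound grows polynomially with time and is independent of the drive and of the system Hamiltonian. The linear retarded force is recovered when the pulse area $f$ per constituent obeys $f\ll N^{-1/4}$, and this threshold is sharp. A nonlinear force suffices for $f\ll1$. For $f$ of order one, in general no force reproduces the dynamics. We extend the reduction to a Brownian particle, with a slower rate, and evaluate it exactly for an arbitrarily driven Heisenberg chain.
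\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

The environment of an open quantum system is usually represented by harmonic oscillators \cite{FV,CL,Weiss}. Real environments consist of spins, tunneling defects or molecules, which are anharmonic and interact with each other. The oscillator picture is justified by arguing that the central system disturbs each constituent only slightly. An applied field, however, can disturb each constituent strongly. A microwave pulse may saturate the defects of an amorphous solid \cite{Phillips}, or invert the spins around a qubit.

Building on Refs.~\cite{Reichert,Grabert16}, Grabert and Thorwart \cite{GT} showed that driving a Caldeira-Leggett bath is equivalent to applying a retarded force to the central system, whatever its dynamics. They argued that this carries over to other baths under two conditions: the bath must respond linearly to the system, and it must respond linearly to the drive. Other Langevin and master equations for driven baths \cite{Cui,Gamba,Boada} also start from harmonic oscillators. The purpose of this work is to replace the first condition by an error bound and to remove the second.

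For undriven baths, the reduction to oscillators has a long history. Makri \cite{Makri} derived it from a cumulant expansion of the influence functional; see Ref.~\cite{Damezin} for recent applications to independent anharmonic modes. Carollo \cite{Carollo} proved it for a central spin model. The closest rigorous result is that of Fantechi and Merkli \cite{FM}, who treat the limit $N\to\infty$ for a finite-dimensional system and $N$ identical, independent constituents in a stationary state. For interacting lattices there are central limit theorems \cite{GVV} and Berry-Esseen bounds \cite{Cramer}, but these concern the fluctuations of the lattice alone, without a quantum system acting back on it. The error bounds of Refs.~\cite{Mascherpa,LiuLu,Huang} compare two baths that are both Gaussian.

Here we allow the constituents to be different, interacting, initially correlated and driven arbitrarily far from equilibrium. We show in Sec.~\ref{sec:two} that such a bath is characterized by an effective force and a two-time correlation function, and we bound the error at finite $N$. The proof adapts Gaussian interpolation and Stein's treatment of weakly dependent variables \cite{Slepian,Stein,Bolthausen,Roellin} to contour-ordered operator products. All estimates are made on unitary propagators, so that no exponential growth with time appears.

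In Sec.~\ref{sec:three} we determine when a force alone suffices. This proves the statement of Ref.~\cite{GT} for anharmonic baths and locates its limit. Section~\ref{sec:four} treats a Brownian particle. In Sec.~\ref{sec:five} we study a driven Heisenberg chain, where a pulse can destroy the coherence of a two-state system although the bath transmits no force.

\section{Quantum system in a driven anharmonic bath}\label{sec:two}

We keep the couplings of the driven Caldeira-Leggett model and replace the oscillators by a lattice of interacting constituents.

\subsection{Model Hamiltonian}

The total Hamiltonian is
\begin{equation}\label{Htot}
H_{\rm tot}(t)=H_S(t)+H_R-q\sum_n c_nx_n-\Big(d_0q+\sum_n d_nx_n\Big)F(t)\,.
\end{equation}
The system Hamiltonian $H_S(t)$ is arbitrary and may be unbounded. The system coordinate $q$ may depend explicitly on time and obeys $\|q\|\le q_0$, a restriction lifted in Sec.~\ref{sec:four}. The force $F(t)$ is any piecewise continuous function.

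The index $n$ runs over $N$ sites of a $D$-dimensional cubic lattice, with distances measured in the maximum norm. Each site has finitely many levels, and $x_n$ is a Hermitian operator on site $n$ with $\|x_n\|\le1$. The bath Hamiltonian is
\begin{equation}\label{HR}
H_R=\sum_nh_n+\sum_Zh_Z\,,\qquad \max_n\sum_{Z\ni n}\|h_Z\|\le J\,.
\end{equation}
The on-site terms $h_n$ are arbitrary, and $h_Z$ acts on a set $Z$ of diameter at most $r_0$.

The initial state is $\rho_S\otimes\rho_R$, and $\langle\cdots\rangle$ denotes the average in it. We assume that there are constants $K\ge1$ and $\ell>0$ such that
\begin{equation}\label{clust}
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le K|X|\,e^{-r/\ell}\,\|A\|\|B\|
\end{equation}
whenever $A$ acts on a set $X$ of $|X|$ sites and $B$ acts on sites at distance at least $r$ from $X$. This holds for product states, for Gibbs states above a threshold temperature \cite{Kliesch}, and for unique gapped ground states \cite{NS}. The state $\rho_R$ need not be stationary.

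\subsection{Evolution equations}

Let $x_n(t)$ be the Heisenberg operators of the driven bath without the system, evolved with $H_R-F(t)\sum_nd_nx_n$. We separate the force on the system into its mean and its fluctuation,
\begin{equation}\label{Feff}
F_{\rm eff}(t)=d_0F(t)+\sum_nc_n\langle x_n(t)\rangle\,,\qquad
\xi(t)=\sum_nc_n\big[x_n(t)-\langle x_n(t)\rangle\big]\,,
\end{equation}
and introduce the correlation function
\begin{equation}\label{C}
C(t,s)=\langle\xi(t)\xi(s)\rangle\,.
\end{equation}
In the interaction picture of the driven bath, the exact reduced state $\rho(t)$ is generated by
\begin{equation}\label{Hxi}
H(t)=H_S(t)-qF_{\rm eff}(t)-q\,\xi(t)\,.
\end{equation}
If $U(t)$ is the propagator of $H(t)$, differentiating $U^\dagger(s)\xi(t)U(s)$ with respect to $s$ gives
\begin{equation}\label{lang}
U^\dagger(t)\xi(t)U(t)=\xi(t)+\frac{i}{\hbar}\int_0^tds\,U^\dagger(s)\,[\xi(t),\xi(s)]\,q\,U(s)\,.
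\end{equation}
For harmonic oscillators, $\xi(t)$ is independent of $F$ and the commutator is a number. The last term is then the usual retarded reaction of the bath, and the drive enters through $F_{\rm eff}$ only. This is the result of Ref.~\cite{GT}. For the bath (\ref{HR}), the commutator is an operator, and $\xi(t)$ is non-Gaussian and depends on the drive.

We compare with an oscillator bath that has the same $C(t,s)$, using a time-dependent version of the construction in Ref.~\cite{FM}. Choose a basis $e_\nu$ of bath operators that is orthonormal for the scalar product ${\rm tr}(A^\dagger B)$. Assign to each $\nu$ an oscillator in its vacuum state, and set
\begin{equation}\label{eta}
\eta(t)=\sum_\nu\big[\kappa_\nu(t)a_\nu^\dagger+\kappa_\nu^*(t)a_\nu\big]\,,\qquad
\kappa_\nu(t)={\rm tr}\big[e_\nu^\dagger\,\xi(t)\rho_R^{1/2}\big]\,.
\end{equation}
Then $\langle\eta(t)\eta(s)\rangle=\sum_\nu\kappa_\nu^*(t)\kappa_\nu(s)=C(t,s)$. The Hamiltonian
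\begin{equation}\label{HG}
H_G(t)=H_S(t)-qF_{\rm eff}(t)-q\,\eta(t)
\end{equation}
is a Caldeira-Leggett model with time-dependent couplings. By Wick's theorem, its reduced state $\rho_G(t)$ depends on the bath only through $F_{\rm eff}$ and $C$.

\subsection{General effect of the driven bath}

The action of the system on site $n$ is measured by the dimensionless coupling
\begin{equation}
g_n=|c_n|\,q_0t/\hbar\,.
\end{equation}
As shown in Appendices~\ref{app:A} and \ref{app:B}, the two reduced states obey, in trace norm,
\begin{equation}\label{main}
\|\rho(t)-\rho_G(t)\|_1\le\varepsilon(t)=\Gamma\,(1+vt)^{2D}\sum_ng_n^3\,.
\end{equation}
Here $v$ is a Lieb-Robinson velocity, equal to $J/\hbar$ times a constant depending on $D$ and $r_0$. The constant $\Gamma$ depends only on $D$, $r_0$, $K$ and $\ell$. For noninteracting constituents in a product state one may take $v=0$ and $\Gamma=128/3$.

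Equation~(\ref{main}) is the main result of this work. Its right-hand side does not contain $F(t)$ or the $d_n$, so it holds uniformly for all drives, including sudden pulses. It is also independent of $H_S$, of $\rho_S$ and of all Hilbert space dimensions. The system may therefore include ancillas and measuring devices, and the bound covers the statistics of sequential measurements. The system may also include a conventional harmonic bath, which adds no error.

For $|c_n|=c/\sqrt N$ we have $\sum_ng_n^3=g^3/\sqrt N$ with $g=cq_0t/\hbar$. The total coupling $g$ need not be small. At fixed $c$, the error vanishes for times growing more slowly than $N^{1/(4D+6)}$, or $N^{1/6}$ for independent constituents. What matters is that the coupling is spread over many sites. A bath with strong individual couplings is in general not equivalent to oscillators \cite{PS}.

\section{Range of validity of an effective force}\label{sec:three}

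We now take $\rho_R$ stationary under $H_R$ and write $C_0$ for the correlation function at $F=0$. By a \emph{force description} we mean the model (\ref{HG}) with $C$ replaced by $C_0$ and $F_{\rm eff}$ replaced by any function $\tilde F(t)$.

\subsection{Weak driving}

To first order in $F$, Eq.~(\ref{Feff}) becomes
\begin{equation}\label{Flin}
F_{\rm lin}(t)=d_0F(t)+\sum_nc_n\langle x_n\rangle+\int_0^tds\,\lambda(t-s)F(s)\,,\qquad
\lambda(t)=\frac i\hbar\sum_{n,m}c_nd_m\langle[x_n(t),x_m]\rangle_{F=0}\,.
\end{equation}
For oscillators, $\lambda(t)=\sum_nc_nd_n\sin(\omega_nt)/m_n\omega_n$ is the force delay kernel of Ref.~\cite{GT}. We denote the reduced state of the force description with $\tilde F=F_{\rm lin}$ by $\rho_{\rm lin}$.

The drive acts on a single constituent with a pulse area of at most
\begin{equation}
f=\frac1\hbar\max_n|d_n|\int_0^tds\,|F(s)|\,.
\end{equation}
Appendix~\ref{app:B} shows that, for time arguments up to $t$,
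\begin{equation}\label{resp}
|F_{\rm eff}-F_{\rm lin}|\le\Gamma_1(1+vt)^{2D}f^2\sum_n|c_n|\,,\qquad
|C-C_0|\le\Gamma_1(1+vt)^{2D}f\sum_nc_n^2\,.
\end{equation}
Furthermore, two oscillator models whose forces differ by $\delta F$ and whose correlation functions differ by $\delta C$ obey
\begin{equation}\label{GG}
\|\rho_G-\rho_G'\|_1\le\frac{2q_0}{\hbar}\int_0^tds\,|\delta F(s)|+\frac{2q_0^2}{\hbar^2}\int_0^tds\int_0^tds'\,|\delta C(s,s')|\,.
\end{equation}
This is a variant of the bounds in Refs.~\cite{Mascherpa,LiuLu,Huang} and is derived in Appendix~\ref{app:A}. Combining Eqs.~(\ref{main}), (\ref{resp}) and (\ref{GG}), we obtain
\begin{equation}\label{lin}
\|\rho-\rho_{\rm lin}\|_1\le\Gamma_2(1+vt)^{2D}\sum_n\big(g_n^3+fg_n^2+f^2g_n\big)\,.
\end{equation}
The constants $\Gamma_1$ and $\Gamma_2$ depend on the same parameters as $\Gamma$. The three terms come from non-Gaussian fluctuations, from the change of $C$, and from the nonlinearity of the force. The last term is absent if one chooses $\tilde F=F_{\rm eff}$.

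For $|c_n|=c/\sqrt N$ the sum equals $g^3N^{-1/2}+fg^2+f^2gN^{1/2}$. At fixed $t$ and $g$, the linear force is therefore accurate for $f\ll N^{-1/4}$, and the nonlinear force for $f\ll1$.

\subsection{Strong driving}

To obtain lower bounds we use a two-state probe with $H_S=0$ and $q(s)={\rm diag}[q_+(s),q_-(s)]$, prepared in an equal superposition. Its populations are constant, and its coherence is multiplied by a factor $\mathcal F$ with $|\mathcal F|\le1$. The trace-norm distance between two such states is $|\mathcal F-\mathcal F'|$. In the model (\ref{HG}), $\mathcal F$ is the Feynman-Vernon functional \cite{FV},
\begin{eqnarray}
\mathcal F_G&=&\exp\Big\{\frac i\hbar\int_0^tds\,(q_+-q_-)F_{\rm eff}-\Phi\Big\}\,,\label{FV}\\
\Phi&=&\frac1{\hbar^2}\int_0^tds\int_0^sds'\,(q_+-q_-)(s)\Big[{\rm Re}\,C(s,s')\,(q_+-q_-)(s')+i\,{\rm Im}\,C(s,s')\,(q_++q_-)(s')\Big]\,.\label{Phi}
\end{eqnarray}
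Let $\Phi_0$ be the same expression with $C_0$. The force cancels from the product of the functionals for the probes $q$ and $-q$. This product is $e^{-2\Phi}$ in the model (\ref{HG}) and $e^{-2\Phi_0}$ in every force description. For numbers of modulus at most one, $|AB-A'B'|\le|A-A'|+|B-B'|$. Hence, for at least one of the two probes, the state $\tilde\rho$ of any force description obeys
\begin{equation}\label{low}
\|\rho-\tilde\rho\|_1\ge\tfrac12\big|e^{-2\Phi}-e^{-2\Phi_0}\big|-\varepsilon(t)\,.
\end{equation}
The functions $q_+\pm q_-$ can be varied independently near zero, so the first term vanishes for all probes only if $C=C_0$. Thus a force description reproduces the model (\ref{HG}) for all systems if and only if the drive leaves $C$ unchanged.

Saturation prevents this from holding for all drives. Consider uniform couplings $c_n=c/\sqrt N$ and $d_n=d$, the family of drives $\mu F(s)$, and a probe with $q_++q_-=\gamma F$ for some constant $\gamma$. The Kubo formula (\ref{kubo}), taken about the driven evolution, turns Eq.~(\ref{Phi}) into
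\begin{equation}
{\rm Im}\,\Phi_\mu=-\frac{\gamma c^2}{2\hbar d}\,\frac{\partial}{\partial\mu}\int_0^tds\,(q_+-q_-)\,\frac1N\sum_n\langle x_n(s)\rangle_\mu\,.
\end{equation}
Since $|\langle x_n\rangle|\le1$, we find for every $A>0$ the sum rule
\begin{equation}\label{sum}
\Big|\int_0^Ad\mu\;{\rm Im}\,\Phi_\mu\Big|\le B=\frac{2|\gamma|c^2q_0t}{\hbar|d|}\,.
\end{equation}
If the undriven bath reacts to the system at all, ${\rm Im}\,C_0$ does not vanish identically, and we can choose $F$ and the probe so that ${\rm Im}\,\Phi_0\neq0$. By Eq.~(\ref{sum}) and continuity, ${\rm Im}\,\Phi_\mu$ equals $\frac12{\rm Im}\,\Phi_0$ at some $\mu\le2B/|{\rm Im}\,\Phi_0|$. There the phases of the two exponentials in Eq.~(\ref{low}) differ by ${\rm Im}\,\Phi_0$, so that
\begin{equation}\label{nogo}
\|\rho-\tilde\rho\|_1\ge\tfrac12\,e^{-2{\rm Re}\,\Phi_0}\,\big|\sin({\rm Im}\,\Phi_0)\big|-\varepsilon(t)\,.
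\end{equation}
The first term and the bound on $\mu$ depend on $N$ only through the undriven function $C_0$. For uniform couplings, every force description therefore fails at a finite drive amplitude, and enlarging the bath at fixed $C_0$ does not help.

\subsection{Sharpness of the bounds}

All three terms in Eq.~(\ref{lin}) occur in a simple model. Take independent two-level constituents in their ground state $|0\rangle$, with
\begin{equation}
h_n=\hbar\omega|1\rangle\langle1|\,,\qquad x_n=\tfrac12\big(|0\rangle\langle1|+|1\rangle\langle0|+|1\rangle\langle1|\big)\,.
\end{equation}
Let $c_n=c_1>0$, $d_n=d>0$ and $d_0=0$, and let $F\ge0$ be constant. We use the probe $q_+=q_0$, $q_-=0$ and the time $t=2\pi/\omega$. The exact coherence factor is
\begin{equation}
\mathcal F=\langle0|u^\dagger(f)\,u(f+g_1)|0\rangle^N\,,\qquad u(y)=\exp\big[-i\big(2\pi|1\rangle\langle1|-yx_1\big)\big]\,.
\end{equation}
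The matrix $2\pi|1\rangle\langle1|-yx_1$ has the lower eigenvalue $-y^2/8\pi-y^3/32\pi^2+O(y^4)$ and the gap $2\pi-y/2+O(y^2)$. The weight of its upper eigenvector in $|0\rangle$ is $y^2/16\pi^2+O(y^3)$. Therefore
\begin{equation}
\langle0|u(y)|0\rangle=\exp\Big[\frac{iy^2}{8\pi}+\frac{iy^3}{16\pi^2}+O(y^4)\Big]\,,\qquad\langle1|u(y)|0\rangle=O(y^2)\,.
\end{equation}
On the other hand, $C_0(s,s')=Nc_1^2e^{-i\omega(s-s')}/4$ and $\lambda(s)=Nc_1d\sin(\omega s)/2\hbar$, so that Eq.~(\ref{FV}) gives $\mathcal F_{\rm lin}=\exp[iN(g_1^2+2fg_1)/8\pi]$. For small $g_1$ and $f$ we obtain
\begin{equation}\label{sharp}
\frac{\mathcal F}{\mathcal F_{\rm lin}}=\exp\Big[\frac{iN}{16\pi^2}\big(g_1^3+3fg_1^2+3f^2g_1\big)+O\big(Ng_1(g_1+f)^3\big)\Big]\,.
\end{equation}
The remainder contains a factor $g_1$ because it is analytic and vanishes at $g_1=0$.

Since $|\mathcal F_{\rm lin}|=1$, the error matches Eq.~(\ref{lin}) up to a constant factor as long as the exponent is small. For $f\propto N^{-1/4}$ a finite phase error survives as $N\to\infty$, although every constituent is only weakly driven. For $f=0$ we have $\rho_{\rm lin}=\rho_G$, which shows that the factor $\sum_ng_n^3$ in Eq.~(\ref{main}) is optimal.

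\section{Quantum Brownian motion}\label{sec:four}

We next let $q$ be the position of a particle with $H_S=p^2/2M+V(q)$. The potential is smooth and non-negative, and may contain a counter term. As usual, we take it regular enough for the Ehrenfest relations to hold. The initial values of $\langle H_S\rangle$ and $\langle q^2\rangle$ are finite. We assume that $\sum_nc_n^2$ and $\int_0^tds\,|F_{\rm eff}|$ stay bounded as $N$ grows.

Let $\zeta$ stand for either $\xi$ or $\eta$. In the term $-q\zeta(t)$ we replace $q$ by a smooth function $q_\Lambda(q)$ that equals $q$ for $|q|\le\Lambda$ and obeys $|q_\Lambda|\le2\Lambda$ and $|q_\Lambda'|\le1$. Let $\Psi(s)$ and $\Psi_\Lambda(s)$ be the purified states without and with this cutoff. We define
\begin{equation}
Q(s)=\|q\Psi_\Lambda(s)\|\,,\qquad \Pi(s)=\big[2M\langle\Psi_\Lambda(s)|H_S|\Psi_\Lambda(s)\rangle\big]^{1/2}\ge\|p\Psi_\Lambda(s)\|\,.
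\end{equation}
By Eq.~(\ref{pair}), there is a constant $C_*$ independent of $N$ such that $|C|\le C_*$ and $\|[\zeta(s),\zeta(s')]\|\le2C_*$ for both baths. The Ehrenfest relations, Eq.~(\ref{lang}) and $|q_\Lambda|\le|q|$ then give
\begin{equation}
\dot Q\le\frac\Pi M\,,\qquad
\dot\Pi\le|F_{\rm eff}|+\|\zeta(s)\Psi_\Lambda(s)\|\le|F_{\rm eff}|+C_*^{1/2}+\frac{2C_*}\hbar\int_0^sds'\,Q(s')\,.
\end{equation}
By Gronwall's inequality, $Q$ and $\Pi$ are bounded on $[0,t]$ by constants $Q_*$ and $\Pi_*$ independent of $N$ and $\Lambda$.

Now take a smooth function $\Theta$ of $q/\Lambda$ with values in $[0,1]$, equal to one for $|q|\le\Lambda/2$ and zero for $|q|\ge\Lambda$. The couplings with and without cutoff agree on its support. With $U$ the propagator without cutoff, it follows that
\begin{equation}
\Big\|\frac d{ds}U^\dagger\Theta\Psi_\Lambda\Big\|=\frac{\|[p^2,\Theta]\Psi_\Lambda\|}{2M\hbar}\le\frac{\rm const}{M}\Big(\frac{\Pi_*}{\Lambda}+\frac{\hbar}{\Lambda^2}\Big)\,.
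\end{equation}
Together with $\|(1-\Theta)\Psi_\Lambda\|\le2Q_*/\Lambda$ at times $0$ and $t$, this yields $\|\Psi(t)-\Psi_\Lambda(t)\|=O(1/\Lambda)$ for both baths. The two models with cutoff obey Eq.~(\ref{main}) with $q_0=2\Lambda$, because the proof treats $-qF_{\rm eff}$ as part of the system Hamiltonian. The total error is thus $O(1/\Lambda)+O(\Lambda^3\sum_n|c_n|^3)$. Choosing $\Lambda\propto(\sum_n|c_n|^3)^{-1/4}$, we find at fixed $t$
\begin{equation}\label{brown}
\|\rho(t)-\rho_G(t)\|_1=O\Big[\big(\textstyle\sum_n|c_n|^3\big)^{1/4}\Big]\,.
\end{equation}
For $|c_n|=c/\sqrt N$ this is of order $N^{-1/8}$. We do not claim that this exponent is optimal, and the prefactor may grow exponentially with $t$.

\section{Two-state system coupled to a driven Heisenberg chain}\label{sec:five}

As an anharmonic counterpart of the harmonic chains studied in Ref.~\cite{GT}, we consider a ferromagnetic ring,
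\begin{equation}
H_R=\frac{\hbar\omega_L}2\sum_n\sigma_n^z+\frac{\hbar\omega_D}8\sum_n\big(1-\bm\sigma_n\cdot\bm\sigma_{n+1}\big)\,,
\end{equation}
with $x_n=\sigma_n^x$ and $d_n=d$. The ring starts in its ground state $|\!\Downarrow\rangle$, with all spins down.

\subsection{Effective force and correlation function}

The exchange term commutes with the total spin. The bath propagator is therefore the exchange propagator times the same rotation $R(t)$ of every spin, generated by $\frac12\hbar\omega_L\sigma^z-dF(t)\sigma^x$. We write
\begin{equation}
R^\dagger(t)\sigma^xR(t)\,|\!\downarrow\rangle=m(t)\,|\!\downarrow\rangle+b(t)\,|\!\uparrow\rangle\,,\qquad m^2+|b|^2=1\,.
\end{equation}
The one-magnon states $|\psi\rangle$ with wave number $\psi$ have the exchange energy $\hbar\Omega(\psi)=\hbar\omega_D\sin^2(\psi/2)$. With $c(\psi)=N^{-1/2}\sum_nc_ne^{-in\psi}$, we find $\xi(t)|\!\Downarrow\rangle=b(t)\sum_\psi c(\psi)e^{i\Omega(\psi)t}|\psi\rangle$. Hence, for every drive,
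\begin{equation}\label{heis}
F_{\rm eff}(t)=d_0F(t)+m(t)\sum_nc_n\,,\qquad
C(t,s)=b^*(t)\,b(s)\sum_\psi|c(\psi)|^2e^{-i\Omega(\psi)(t-s)}\,.
\end{equation}
The chain acts as a bath of magnon oscillators whose couplings are all multiplied by $b(t)$. Since $|b|^2=1-m^2$, a large transmitted force is accompanied by reduced noise.

\subsection{Response to a pulse}

A sudden pulse at $t=0$ with rotation angle $\vartheta=(2d/\hbar)\int ds\,F(s)$ gives
\begin{equation}
m(t)=\sin\vartheta\,\sin(\omega_Lt)\,,\qquad
b(t)=\cos^2(\vartheta/2)\,e^{i\omega_Lt}+\sin^2(\vartheta/2)\,e^{-i\omega_Lt}\,.
\end{equation}
The linear theory (\ref{Flin}) replaces $\sin\vartheta$ by $\vartheta$ and keeps $b(t)=e^{i\omega_Lt}$. In the exact result, the magnon band at $\Omega+\omega_L$ loses weight and a second band appears at $\Omega-\omega_L$.

Consider a two-state system with $q_\pm=\pm q_0$ and no tunneling. We choose $N$ even, staggered couplings $c_n=(-1)^nc/\sqrt N$, and $\omega_L=\omega_D$. Then $\sum_nc_n=0$, so the bath transmits no force for any drive. Only the mode $\psi=\pi$ contributes to $C$, and its frequency in the second band is zero. At times $t$ that are multiples of $\pi/\omega_L$, Eqs.~(\ref{main}), (\ref{Phi}) and (\ref{heis}) give
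\begin{equation}
|\mathcal F|=\exp\big[-2g^2\sin^4(\vartheta/2)\big]+O(N^{-1/2})\,.
\end{equation}
Every force description predicts a full revival, $|\mathcal F|=1$, at these times. For a $\pi$ pulse and $g\gg1$, the coherence in a long chain is instead almost completely lost.

\section{Conclusions}\label{sec:six}

We have shown that a driven, interacting lattice bath acts on a quantum system through an effective force and a two-time correlation function, both of which are properties of the driven bath alone. The error obeys Eq.~(\ref{main}), uniformly in the drive. Methods developed for nonstationary oscillator baths can therefore be applied to baths driven far beyond linear response.

The retarded force of Grabert and Thorwart is the weak-driving limit of this description. It is accurate for $f\ll N^{-1/4}$, and its nonlinear version is accurate for $f\ll1$. Stronger driving changes the noise and the friction themselves.

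Our bounds assume factorizing initial conditions, bounded bath operators $x_n$ and finite-range interactions. They do not describe the limit $t\to\infty$ at fixed $N$, and we have not determined whether the factor $(1+vt)^{2D}$ is optimal.

\appendix

\section{Comparison with the oscillator bath}\label{app:A}

We set $\hbar=1$ and use the interaction picture of $H_S-qF_{\rm eff}$, in which $\|q(s)\|\le q_0$. Suppose that $\xi(s)=\sum_j\xi_j(s)$ is a finite sum of Hermitian operators with zero mean, where $\xi_j(s)$ acts on a set $X_j$ of sites for all $s\le t$. Let $r_{jk}$ be the distance between $X_j$ and $X_k$, and define
\begin{equation}
w_j=q_0\int_0^tds\,\|\xi_j(s)\|\,,\qquad
\alpha(m,r)=\min\{1,Kme^{-r/\ell}\}\,,
\end{equation}
\begin{equation}
\alpha_{jkl}=\alpha\big(|X_j|+|X_k|,\ \max\{r_{jk},\min(r_{jl},r_{kl})\}\big)\,.
\end{equation}
By the Cauchy-Schwarz inequality, the covariance in Eq.~(\ref{clust}) never exceeds $\|A\|\|B\|$. It is therefore at most $\alpha(|X|,r)\|A\|\|B\|$. We shall prove
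\begin{equation}\label{gen}
\|\rho(t)-\rho_G(t)\|_1\le\frac{16}3\sum_{j,k,l}w_jw_kw_l\,\alpha_{jkl}\,.
\end{equation}

\subsection{Interpolation between the two baths}

We couple the system to both baths at once through $-q(s)\zeta(s)$, with
\begin{equation}
\zeta(s)=\cos\theta\sum_ju_j\xi_j(s)+\sin\theta\;\eta(s)\,,\qquad 0\le\theta\le\frac\pi2\,,\quad 0\le u_j\le1\,.
\end{equation}
Initially the system, the lattice and the oscillators are uncorrelated. Let $z$ run along the contour from $0$ to $t$ and back, and let $T$ order operators along it. For a system observable $O$ with $\|O\|\le1$, placed at the turning point, we define
\begin{equation}
W_u[A_1,\dots,A_m]=T\Big\{O\,A_1(z_1)\cdots A_m(z_m)\exp\Big(i\oint dz\,q(z)\zeta(z)\Big)\Big\}\,.
\end{equation}
This is a product of unitary propagators, $O$ and the insertions $A_i$. For bounded insertions its norm is at most $\prod_i\|A_i\|$. Duhamel's formula gives
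\begin{equation}\label{duh}
\frac{\partial W_u[\,\cdots]}{\partial u_l}=i\cos\theta\oint dz'\,W_u[\,\cdots,q\xi_l(z')]\,,\qquad
\Big\|\frac{\partial W_u[A_1,\dots,A_m]}{\partial u_l}\Big\|\le2w_l\cos\theta\prod_i\|A_i\|\,.
\end{equation}
A product of $m$ operators $\eta$ applied to the vacuum has norm at most ${\rm const}^m\sqrt{m!}$, while contour ordering supplies a factor $1/m!$. At finite $N$, the Dyson series of all averages below therefore converge absolutely and uniformly in $\theta$ and $u$. We may differentiate them and apply Wick's theorem term by term.

Write $u=0$ or $u=1$ when all $u_j$ have that value, and set $G(\theta)=\langle W_1[\;]\rangle$. Then $G(0)={\rm tr}(O\rho)$ and $G(\pi/2)={\rm tr}(O\rho_G)$, and
\begin{equation}\label{Gp}
G'(\theta)=i\oint dz\,\Big\{\cos\theta\,\langle W_1[q\eta]\rangle-\sin\theta\sum_j\langle W_1[q\xi_j]\rangle\Big\}\,.
\end{equation}
From now on the first insertion is at $z$ and the second at $z'$. With $C_{jk}=\langle T\xi_j(z)\xi_k(z')\rangle$ we have $\langle T\eta(z)\eta(z')\rangle=\sum_{j,k}C_{jk}$, and Wick's theorem gives
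\begin{equation}\label{wick}
\langle W_1[q\eta]\rangle=i\sin\theta\sum_{j,k}\oint dz'\,C_{jk}\,\langle W_1[q,q]\rangle\,.
\end{equation}

For the lattice we fix $j$ and note that $\langle W_0[q\xi_j]\rangle=0$, since $\langle\xi_j\rangle=0$. We pass from $u=0$ to $u=1$ by raising the $u_k$ one at a time, in order of decreasing $r_{jk}$. Let $u(j,k,y)$ be the configuration when $u_k$ is being raised and has reached the value $y$. In this configuration,
\begin{equation}\label{order}
u_l>0\ \Rightarrow\ r_{jl}\ge r_{jk}\,,\qquad u_l<1\ \Rightarrow\ r_{jl}\le r_{jk}\,.
\end{equation}
Equation~(\ref{duh}) yields
\begin{equation}\label{stein}
\langle W_1[q\xi_j]\rangle=i\cos\theta\sum_k\int_0^1dy\oint dz'\,\langle W_{u(j,k,y)}[q\xi_j,q\xi_k]\rangle\,.
\end{equation}
Inserting Eqs.~(\ref{wick}) and (\ref{stein}) into Eq.~(\ref{Gp}), we obtain the exact relation
\begin{equation}\label{Gp2}
G'(\theta)=\sin\theta\cos\theta\sum_{j,k}\int_0^1dy\oint dz\oint dz'\,\Big\{E(u)+C_{jk}\big\langle W_u[q,q]-W_1[q,q]\big\rangle\Big\}\,,
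\end{equation}
where $u=u(j,k,y)$ and
\begin{equation}\label{E}
E(u)=\langle W_u[q\xi_j,q\xi_k]\rangle-C_{jk}\langle W_u[q,q]\rangle\,.
\end{equation}

\subsection{Estimate of the remainder}

Put $a=q_0^2\|\xi_j(z)\|\|\xi_k(z')\|$ and $\beta_l=2aw_l\cos\theta$. We begin with the second term in the braces of Eq.~(\ref{Gp2}). Clustering gives $q_0^2|C_{jk}|\le a\,\alpha(|X_j|,r_{jk})$. Only indices with $u_l<1$ contribute to $W_u-W_1$, and for these Eq.~(\ref{order}) implies $\alpha(|X_j|,r_{jk})\le\alpha_{jkl}$. By Eq.~(\ref{duh}), the modulus of this term is at most
\begin{equation}\label{second}
\sum_l(1-u_l)\,\beta_l\,\alpha_{jkl}\,.
\end{equation}

For the first term we use $E(0)=0$, which holds because the propagators at $u=0$ do not act on the lattice. We lower the nonzero $u_l$ to zero one at a time, in order of increasing $r_l=\min(r_{jl},r_{kl})$. Let $\delta W$ and $\delta E$ be the changes in step $l$. During this step, the propagators act only on sites at distance at least $r_l$ from $X_j\cup X_k$. By Eq.~(\ref{order}), these sites are also at distance at least $r_{jk}$ from $X_j$. Averaging an operator over the system and the oscillators produces a lattice operator without increasing its norm or its support, so Eq.~(\ref{clust}) can be applied to $\delta W$. We then have three estimates.

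(i) In all cases, Eq.~(\ref{duh}) bounds the change of each term in Eq.~(\ref{E}) by $u_l\beta_l$. Thus $|\delta E|\le2u_l\beta_l$.

(ii) If $r_l>0$, both $\xi_j$ and $\xi_k$ commute with the propagators, so that $\delta W[q\xi_j,q\xi_k]=T(\xi_j\xi_k)\,\delta W[q,q]$. Then $\delta E$ is the covariance of these two factors, and $|\delta E|\le u_l\beta_l\,\alpha(|X_j|+|X_k|,r_l)$.

(iii) If $r_{jk}>0$, then $\xi_j$ commutes with $\xi_k$ and with the propagators, so that $\delta W[q\xi_j,q\xi_k]=\xi_j\,\delta W[q,q\xi_k]$. Since $\langle\xi_j\rangle=0$, the average of this product is a covariance and is bounded by $u_l\beta_l\,\alpha(|X_j|,r_{jk})$. The term containing $C_{jk}$ obeys the same bound. Thus $|\delta E|\le2u_l\beta_l\,\alpha(|X_j|,r_{jk})$.

We use (i) when $r_l=r_{jk}=0$, and otherwise the estimate belonging to the larger of the two distances. In each case $|\delta E|\le2u_l\beta_l\alpha_{jkl}$. Summing over $l$ and adding Eq.~(\ref{second}), we see that the braces in Eq.~(\ref{Gp2}) are bounded by $2\sum_l\beta_l\alpha_{jkl}$. The integral of $a$ over both contours, with the measure $|dz||dz'|$, is $4w_jw_k$. Hence
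\begin{equation}
|G'(\theta)|\le16\sin\theta\cos^2\theta\sum_{j,k,l}w_jw_kw_l\,\alpha_{jkl}\,.
\end{equation}
Integrating over $\theta$ and taking the supremum over $O$ proves Eq.~(\ref{gen}).

For independent constituents in a product state we take $X_n=\{n\}$, so that $w_n\le2g_n$. Covariances vanish at positive distance, and we may let $\ell\to0$. Only the terms $j=k=l$ remain, which gives $\Gamma=128/3$.

Finally, if $\xi$ is replaced by a second oscillator bath, Eq.~(\ref{wick}) applies to both terms of Eq.~(\ref{Gp}). Then $|G'|\le4q_0^2\sin\theta\cos\theta\int_0^tds\int_0^tds'\,|\delta C|$, which integrates to the second term of Eq.~(\ref{GG}). The first term follows from Duhamel's formula for the bounded perturbation $q\,\delta F$.

\section{Local decomposition and lattice sums}\label{app:B}

We use the Lieb-Robinson bound for time-dependent finite-range interactions \cite{LR,NSY} in the following form. If $B$ acts on sites farther than $r$ from $n$, then
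\begin{equation}\label{LR}
\|[x_n(s),B]\|\le K_1\|B\|\,e^{vs-r}\,,
\end{equation}
where $K_1\ge1$ and $\hbar v/J$ depend only on $D$ and $r_0$. The terms $h_n-d_nF(s)x_n$ do not enter. They are removed by an interaction picture of single-site unitaries, which preserves the supports and norms of the $h_Z$. This is why our bounds are uniform in the drive. Below, ``const'' depends only on $D$, $r_0$, $K$ and $\ell$.

Let $x_n^{[r]}(s)$ be the Haar average of $x_n(s)$ under conjugation by unitaries on the sites farther than $r$ from $n$ \cite{BHV}. It is Hermitian, acts within distance $r$ of $n$, and has norm at most one. By Eq.~(\ref{LR}), it differs from $x_n(s)$ by at most $K_1e^{vs-r}$. With $L=\lfloor vt\rfloor+1$ we set
\begin{equation}
x_{n,0}=x_n^{[L]}\,,\qquad x_{n,p}=x_n^{[L+p]}-x_n^{[L+p-1]}\quad(p\ge1)\,.
\end{equation}
Then $x_n=\sum_px_{n,p}$ is a finite sum, and $\|x_{n,p}(s)\|\le4K_1e^{-p}$ for $s\le t$. We apply Appendix~\ref{app:A} with $j=(n,p)$ and $\xi_j=c_n(x_{n,p}-\langle x_{n,p}\rangle)$. The set $X_j$ is the cube of radius $L+p$ about $n$, and $w_j\le8K_1g_ne^{-p}$.

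Consider $j=(n,p)$, $k=(n',p')$ and $l=(n'',p'')$. All three radii are at most $P=L+p+p'+p''$. Let $\Delta$ be the diameter of $\{n,n',n''\}$, and let $r$ be the distance appearing in $\alpha_{jkl}$. The site $n'$ lies within $r+2P$ of $n$, and $n''$ lies within $r+2P$ of $n$ or $n'$. Hence $\Delta\le2r+4P$, and
\begin{equation}\label{maj}
\alpha_{jkl}\le\min\big\{1,e^{(\Delta_P-\Delta)/2\ell}\big\}\,,\qquad
\Delta_P=4P+2\ell\ln\big[2K(2P+1)^D\big]\le{\rm const}\;P\,.
\end{equation}
For fixed $n$, at most $(2\Delta+1)^{2D}$ pairs $(n',n'')$ give a diameter up to $\Delta$. The sum of the majorant in Eq.~(\ref{maj}) over $n'$ and $n''$ is therefore at most ${\rm const}\,P^{2D}$. Let $M_{nn'n''}$ be this majorant summed over $p,p',p''$ with the weight $e^{-p-p'-p''}$. It is symmetric in its indices, and $P\le L(1+p+p'+p'')$ implies
\begin{equation}\label{M}
\sum_{n',n''}M_{nn'n''}\le{\rm const}\,(1+vt)^{2D}\,.
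\end{equation}
The right-hand side of Eq.~(\ref{gen}) is at most ${\rm const}\sum M_{nn'n''}g_ng_{n'}g_{n''}$. With $g_ng_{n'}g_{n''}\le(g_n^3+g_{n'}^3+g_{n''}^3)/3$ and Eq.~(\ref{M}), this proves Eq.~(\ref{main}).

The same count for two sites, with $|c_nc_{n'}|\le(c_n^2+c_{n'}^2)/2$, gives
\begin{equation}\label{pair}
|C(s,s')|\,,\ \ \tfrac12\|[\xi(s),\xi(s')]\|\ \le\ \sum_{j,k}\|\xi_j(s)\|\|\xi_k(s')\|\,\alpha(|X_j|,r_{jk})\ \le\ {\rm const}\,(1+vt)^D\sum_nc_n^2\,.
\end{equation}

To derive Eq.~(\ref{resp}), we replace $F$ by $\mu F$. For every $\mu$,
\begin{equation}\label{kubo}
\frac{\partial x_n(s)}{\partial\mu}=\frac i\hbar\sum_md_m\int_0^sds'\,F(s')\,[x_n(s),x_m(s')]\,,
\end{equation}
and the local decomposition holds with the same constants. Applying Eq.~(\ref{kubo}) twice produces two double commutators, in which we then decompose each operator into its local pieces. A double commutator of three pieces has norm at most four times the product of their norms. It vanishes unless their supports are connected by overlaps. In that case $\Delta\le4P$, and the majorant in Eq.~(\ref{maj}) equals one. Equation~(\ref{M}) therefore gives
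\begin{equation}
|\partial_\mu^2\langle x_n(s)\rangle|\le{\rm const}\,(1+vt)^{2D}f^2\,.
\end{equation}
Similarly, $\partial_\mu C$ is a sum of covariances between a commutator of two pieces $j,k$ and a third piece $l$. The commutator vanishes unless $r_{jk}=0$, so each covariance is at most $2\alpha_{jkl}$ times the product of the three norms. Hence
\begin{equation}
|\partial_\mu C(s,s')|\le{\rm const}\;f\sum_{n,m,n'}M_{nmn'}|c_nc_{n'}|\le{\rm const}\,(1+vt)^{2D}f\sum_nc_n^2\,.
\end{equation}
Taylor's theorem on $0\le\mu\le1$ now yields Eq.~(\ref{resp}).

\end{document}
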